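\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{convention}[equation]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ucal}{\mathcal{U}}
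\newcommand{\pp}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\what}{\widehat{w}}
\newcommand{\Rsf}{\mathsf{R}}
\newcommand{\Ssf}{\mathsf{S}}
\newcommand{\Cos}{\mathrm{Cos}}
\newcommand{\Sin}{\mathrm{Sin}}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Desingularization via the Weierstrass Representation]
{Desingularization of the Critical Catenoid and the Equatorial Disk
via the Weierstrass Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kapouleas and Li that the Euclidean
unit three-ball contains embedded free boundary minimal surfaces of every
large genus, with three boundary components, converging to the union of the
critical catenoid and the equatorial disk.
We multiply the Weierstrass data of the Costa--Hoffman--Meeks surfaces by
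unknown holomorphic functions.
In the limit of infinite genus the boundary and period conditions become four
explicit scalar equations and a linear system which decouples in Fourier modes.
One application of the contraction principle then produces the surfaces.
Neither gluing nor min-max theory is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Many complete minimal surfaces in $\R^3$ are given by explicit holomorphic data.
Among them are the surfaces of Costa \cite{Costa} and Hoffman--Meeks \cite{HM},
which for high genus resemble a catenoid and the plane through its waist,
joined along a bent Scherk surface \cite{HMlimits}.

A compact minimal surface in the closed unit ball $\B^3$ is a
\emph{free boundary minimal surface} if its boundary lies in
$\Sph^2=\partial\B^3$ and it is orthogonal to $\Sph^2$ there.
The basic examples are the equatorial disk $\D$ and the critical catenoid $\K$.
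Since the work of Fraser--Schoen \cite{FS11,FS16}, further embedded examples
have been found by Steklov eigenvalue optimization \cite{FS16,KKMS},
by gluing \cite{FPZ,KL}, by min-max methods \cite{Ketover,CFS},
and recently with computer assistance \cite{PSW}.
This article concerns the free boundary counterparts of the
Costa--Hoffman--Meeks surfaces.
Theorem \ref{T:final} below gives a new proof of the following result.

\begin{theorem}[{Kapouleas--Li \cite[Theorem 1.1]{KL}}]
\label{T:main}
For every sufficiently large integer $g$ the ball $\B^3$ contains a smooth,
compact, orientable, embedded free boundary minimal surface $\Sigma_g$
such that:\\
(i). $\partial\Sigma_g=\Sigma_g\cap\Sph^2$, and this set has three components.\\
(ii). The genus of $\Sigma_g$ is $g$, and $\Sigma_g$ is invariant under a
dihedral group of order $4g+4$.\\
(iii). $\Sigma_g\to\D\cup\K$ as $g\to\infty$, in the Hausdorff sense and
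smoothly away from the circle $\D\cap\K$.
Moreover $\area(\Sigma_g)\to\area(\K)+\pi\approx8.37898$.
\end{theorem}

We know of two earlier approaches.
Kapouleas and Li, following \cite{Kapouleas97}, glue a bent Scherk surface into
perturbations of $\D\cup\K$.
They invert the Jacobi operator in weighted H\"older spaces modulo a substitute
kernel, estimate the nonlinear terms, and apply a fixed point theorem.
Ketover \cite{Ketover} develops an equivariant free boundary min-max theory,
with a group of order $2g+2$, and obtains varifold convergence.
His identification of the limit was completed by Carlotto--Schulz--Wiygul
\cite[Appendix D]{CSW}.

Our surfaces are minimal from the outset, so only the boundary condition and one
period have to be adjusted.
Let $m=g+1$.
The quotient of the surface by its rotations of order $m$ is a sphere with three
holes whose radii are exponentially small in $m$.
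We alter the Costa--Hoffman--Meeks data by Laurent tails centered at the holes.
Each tail is negligible at the other holes, so the equations have an explicit
limit as $m\to\infty$, and this limit is solved and linearized by hand.
No partial differential equation is solved and the Jacobi operator never
appears.
Apart from the Weierstrass representation we use only elementary complex
analysis, the maximum principle and the contraction principle.
We do not address whether our surfaces coincide with those of \cite{KL} or
\cite{Ketover}.

Several ingredients come from earlier work, although none of its theorems is
assumed.
The unperturbed data are those of \cite{HM}, and their two limits, which
reappear in section \ref{S:main}, were found in \cite{HMlimits}.
Perturbing from a degenerate limit in which periods become residues is the
method of Traizet \cite{Traizet}.
The idea of treating the reciprocal of the order of symmetry as a small
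parameter on the quotient sphere, with unknowns in an algebra of Fourier series,
is taken from the construction of the Lawson surfaces by
Heller--Heller--Traizet \cite{HHT}.
Lee--Yeon \cite{LY} expressed the free boundary condition in terms of
Weierstrass data without integration, and \ref{L:criterion} is a version of
their observation.
Two recent constructions are also related.
Kozyrev \cite{Kozyrev} perturbs a fixed Costa--Hoffman--Meeks surface, using its
nondegeneracy, to a free boundary minimal surface outside a small ball.
Platt--Schulz--Wood \cite{PSW} solve boundary equations on a circle domain to
obtain an example of genus zero.

\subsection*{Organization of the presentation}
In section \ref{S:boundary} we write the free boundary condition in terms of
holomorphic data.
In section \ref{S:data} we define our family of data and reduce its period
problem to one equation.
In section \ref{S:solve} we solve the equations.
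In section \ref{S:main} we prove embeddedness and convergence.

\subsection*{Notations and conventions}
We identify $\R^3$ with $\C\times\R$, write maps to $\R^3$ as $X=(F,h)$,
and denote the Riemann sphere by $\Chat$.
Throughout, $m=g+1$ is as large as needed, $\tau:=1/m$, and $C$, $c$ are positive
constants independent of $m$.
Fractional powers are principal values.

\begin{notation}
\label{N:crit}
Let $\sigma_*\approx1.19968$ be the positive root of $\sigma\tanh\sigma=1$, and
\[
r_*:=(\sigma_*\cosh\sigma_*)^{-1}\approx0.460,\qquad
a_*:=\sqrt{r_*/2}\approx0.480,\qquad
\ell_*:=-\log r_*\approx0.775 .
\]
Then $\K=\{(r_*e^{iy}\cosh x,\,r_*x):|x|\le\sigma_*,\ y\in\R\}$, its area is
$2\pi/\sigma_*$, and it meets $\D=\B^3\cap(\C\times\{0\})$ in the circle of
radius $r_*$.
The isometries
\[
\Rsf(F,h):=(\overline F,h),\qquad \Ssf(F,h):=(e^{i\pi\tau}F,-h)
\]
generate a dihedral group of order $4m=4g+4$.
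\end{notation}

\section{The free boundary condition in terms of Weierstrass data}
\label{S:boundary}

We use the Weierstrass representation in the following form (see \cite{HK}).
Let $\phi_1,\phi_2,\phi_3$ be holomorphic one-forms on a Riemann surface with
$\phi_1\phi_2=\phi_3^2$ and with no common zero.
Then any map $X=(F,h)$ satisfying
\begin{equation}
\label{E:W}
dF=\overline{\phi_1}-\phi_2,\qquad dh=2\Re\phi_3
\end{equation}
is a conformal minimal immersion.
If $(\phi_1,\phi_2,\phi_3)=(f_1^2,f_2^2,f_1f_2)\,dz$ in a coordinate $z$,
its first and second fundamental forms are
\begin{equation}
\label{E:forms}
(|f_1|^2+|f_2|^2)^2|dz|^2
\qquad\text{and}\qquad
\pm2\Re\big((f_2f_1'-f_1f_2')\,dz^2\big).
\end{equation}

\begin{definition}
\label{D:QG}
Let $D:=\xi\,d/d\xi$.
For $\alpha,\beta$ holomorphic near the circle $|\xi|=1$ we define on this
circle
\begin{align*}
Q(\alpha,\beta)&:=\Im\big(\alpha\beta+\tau^{-1}(\beta D\alpha-\alpha D\beta)\big),\\
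G(\alpha,\beta)&:=|\alpha|^2-|\beta|^2
+2\tau^{-1}\Re(\overline\alpha D\alpha+\overline\beta D\beta)
-(|\alpha|^2+|\beta|^2)^2 .
\end{align*}
\end{definition}

In the next lemma $Q=0$ says that the curve is a line of curvature, and $G=0$
that its geodesic curvature is one.

\begin{lemma}
\label{L:criterion}
Let $X$ be an immersion given near a circle $|s|=1$ by \eqref{E:W}, with
\begin{equation}
\label{E:collar}
(\phi_1,\phi_2,\phi_3)=(s\alpha^2,\,s^{-1}\beta^2,\,\alpha\beta)\,\frac{ds}{s},
\end{equation}
where $\alpha,\beta$ are holomorphic functions of $\xi=s^m$.
Let $\eta$ be the unit conormal along the circle in the direction of increasing
$|s|$.\\
(i). The vertical component of $\eta$ is
$2\Re(\alpha\beta)/(|\alpha|^2+|\beta|^2)$.\\
(ii). If $Q(\alpha,\beta)=G(\alpha,\beta)=0$, then $X-\eta$ is constant along
the circle.
\end{lemma}

\begin{proof}
Write $s=e^z$ and $z=x+iy$, so that $d/dz=\tau^{-1}D$, and apply
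\eqref{E:forms} with $f_1=e^{z/2}\alpha$ and $f_2=e^{-z/2}\beta$.
The conformal factor is $\lambda=e^x|\alpha|^2+e^{-x}|\beta|^2$ and
$\eta=X_x/\lambda$, which gives (i).
On $x=0$ we have $\lambda_x=\lambda^2+G$, and the normal component of $X_{xy}$
is $\pm2Q$.
Its tangential part is $(\lambda_yX_x+\lambda_xX_y)/\lambda$, as for any
conformal immersion.
Hence, with $\nu$ the unit normal,
\[
\eta_y=(1+\lambda^{-2}G)X_y\pm2\lambda^{-1}Q\,\nu ,
\]
and (ii) follows.
\end{proof}

\section{The family of Weierstrass data}
\label{S:data}

\subsection*{The parameters}
Let $\Wcal$ be the Banach algebra of Laurent series $f=\sum_{k\in\Z}f_k\xi^k$
with real coefficients and finite norm $\|f\|:=\sum(1+|k|)2^{|k|}|f_k|$.
Let $\Hcal\subset\Wcal$ consist of the series with $f_k=0$ for $k\le0$.
These are holomorphic on $|\xi|<2$ and vanish at $0$.
Writing $\xi=e^{it}$ on the unit circle, let $\Cos$ and $\Sin$ be the spaces of
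real series $\sum_{k\ge0}c_k\cos kt$ and $\sum_{k\ge1}c_k\sin kt$ with finite
norm $\sum2^k|c_k|$.
The subscripts ``even'' and ``odd'' restrict the parity of $k$.
On the unit circle $\overline{f(\xi)}=f(1/\xi)$, and the weight $2^{|k|}$ is
submultiplicative.
So $Q:\Wcal^2\to\Sin$ and $G:\Wcal^2\to\Cos$ are continuous polynomial maps.

\begin{definition}
\label{D:param}
Our parameter is
\[
\pp=(a,b,\sigma,\ell,u_1,v_1,u_0,v_0)\in
\R^4\times\Hcal\times\Hcal\times\Hcal_{even}\times\Hcal_{even},
\]
where the product carries the maximum norm.
It ranges over a fixed open ball $\Ucal$ centered at
\[
\pp_*:=(a_*,a_*,\sigma_*,\ell_*,0,0,0,-\xi^2),
\]
so small that $a,b>1/4$ and $\sigma,\ell>3/4$ on $\Ucal$.
We set $\varepsilon:=\frac14e^{-m\sigma}$ and $\delta:=e^{-m\ell}$.
\end{definition}

\begin{convention}
\label{Con:O}
In this section and the next, a quantity with values in a Banach space is
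$O(\tau^k)$ if it is a $C^1$ function of $\pp\in\Ucal$ which, \emph{together
with its derivative in $\pp$}, is bounded by $C\tau^k$.
It is $O(\tau^\infty)$ if it is $O(\tau^k)$ for every $k$.
For example $2^m\varepsilon$ and $2^m\delta$ are $O(\tau^\infty)$, since
$\log2<3/4$.
\end{convention}

\begin{lemma}
\label{L:comp}
If $\varphi=O(\tau^\infty)$ in a commutative Banach algebra and $f$ is one of
$u_1,v_1,u_0,v_0$, then $f(\varphi)=O(\tau^\infty)$.
\end{lemma}

\begin{proof}
For $\|\varphi\|\le1$ the series $\sum f_k\varphi^k$ and its differential
$\sum(\dot f_k\varphi^k+kf_k\varphi^{k-1}\dot\varphi)$ converge uniformly.
Their norms are at most $\|f\|\|\varphi\|$ and
$\|\dot f\|\|\varphi\|+\|f\|\|\dot\varphi\|$ respectively.
\end{proof}

\subsection*{The Riemann surfaces}
For $w\in\Chat$ let $\what:=(1-w)/(1+w)$.
At the four points $e=0,\infty,1,-1$ we use the local coordinates
\[
w_0:=w,\qquad w_\infty:=1/w,\qquad w_1:=\what,\qquad w_{-1}:=1/\what .
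\]

\begin{definition}
\label{D:M}
Let $\Omega:=\{w\in\Chat:\ |w|\ge\delta,\ \varepsilon\le|\what|\le1/\varepsilon\}$,
the sphere with three small disks about $0,1,-1$ removed, and let
\[
M:=\{(w,\zeta):\ w\in\Omega\setminus\{\infty\},\ \ \zeta^m=w^{-1}-w\}\cup\{o\}.
\]
Here $o$ is a single point over $w=\infty$, at which $1/\zeta$ is a local
coordinate.
The four disjoint sets $V_e:=\{|w_e|\le1/3\}\subset M$ are the \emph{wings}.
For $e=0,\pm1$ we set $\Gamma_e:=\partial M\cap V_e$.
We also define maps of $M$ fixing $o$ by
\[
R(w,\zeta):=(\overline w,\overline\zeta),\qquad
S(w,\zeta):=(-w,e^{i\pi\tau}\zeta).
\]
\end{definition}

Thus $w:M\to\Omega$ is a cyclic cover of degree $m$, branched only at $o$, and
$S^2$ generates its deck group.
In the four local coordinates
\begin{equation}
\label{E:zeta}
\zeta^m=\frac{1-w_0^2}{w_0}=-\frac{1-w_\infty^2}{w_\infty}
=\frac{4w_1}{1-w_1^2}=-\frac{4w_{-1}}{1-w_{-1}^2}.
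\end{equation}
On the positively oriented circle $|w+\frac12|=1$ the function $w^{-1}-w$ is
real only at $w=\frac12$ and $w=-\frac32$, where it is positive.
So $\zeta=(w^{-1}-w)^\tau$ lifts this circle to a closed curve $\gamma$ in $M$,
which $R$ maps to itself with the opposite orientation.

\begin{lemma}
\label{L:top}
(i). $M$ is connected, has genus $m-1$, and its boundary components are
$\Gamma_0,\Gamma_1,\Gamma_{-1}$.\\
(ii). A closed one-form on $M$ is exact if its periods along all the curves
$S^j\gamma$ vanish.
\end{lemma}

\begin{proof}
The function $w^{-1}-w$ has one simple zero or pole in each removed disk.
Hence each $\Gamma_e$ is connected, and so is $M$.
The Euler characteristic is $m\,\chi(\Omega\setminus\{\infty\})+1=1-2m$,
which gives (i).
The two segments forming $\Omega\cap[-1,1]$ cut $\Omega$ into a disk containing
the only branch value.
So their $2m$ lifts cut $M$ into a disk.
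A closed form has a primitive on this disk, with a constant jump across each of
the $2m$ arcs.
The curve $\gamma$ crosses exactly one arc, once, and the powers of $S$ permute
the arcs transitively.
Hence the jumps are, up to sign, the periods in (ii).
\end{proof}

\subsection*{The data and their periods}

\begin{definition}
\label{D:data}
We define holomorphic functions on a neighborhood of $\Omega$ by
\begin{align*}
A&:=a\,\big(1+\tau u_1(\varepsilon/\what)+\tau u_1(\varepsilon\what)
+\tau u_0(\delta/w)\big),\\
B&:=b\,\big(1+\tau v_1(\varepsilon/\what)+\tau v_1(\varepsilon\what)
+v_0(\delta/w)\big).
\end{align*}
With $\omega:=2\,dw/(1-w^2)=-d\what/\what$ we define one-forms on $M$ by
\[
\phi_1:=\tau\,\frac{w}{\zeta}\,B^2\omega,\qquad
\phi_2:=\tau\,\frac{\zeta}{w}\,A^2\omega,\qquad
\phi_3:=\tau AB\,\omega,
\]
and we set $\Pcal:=(2\pi i\tau)^{-1}\int_\gamma(\phi_1+\phi_2)$.
\end{definition}

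\begin{remark}
For suitable constant $A$ and $B$ these are the data of \cite{HM}.
There is deliberately no factor $\tau$ in front of $v_0$.
In polar coordinates $(r,\theta)$ the planar end has height roughly proportional
to $r^{-m}\cos m\theta$.
To make it orthogonal to the sphere one must add a multiple of $r^m\cos m\theta$
which is equally large at the boundary.
This is the role of the value $v_0=-\xi^2$ in $\pp_*$.
\end{remark}

Since $d\zeta/\zeta=-\frac\tau2(w+w^{-1})\,\omega$, on the wings we can also
write
\begin{equation}
\label{E:datazeta}
\phi_1=\frac{2B^2w^2}{1+w^2}\,d\Big(\frac1\zeta\Big),\qquad
\phi_2=-\frac{2A^2}{1+w^2}\,d\zeta,\qquad
\phi_3=-\frac{2ABw}{1+w^2}\,\frac{d\zeta}{\zeta}.
\end{equation}

\begin{lemma}
\label{L:period}
For every $\pp\in\Ucal$ the following hold.\\
(i). $\Pcal$ is real, and $2\Re\phi_3=dh$ for a function $h$ of $w$ alone with
$h(o)=0$.\\
(ii). If $\Pcal=0$, then \eqref{E:W} and $X(o)=0$ define a conformal minimal
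immersion $X:M\to\R^3$, real analytic up to the boundary, with
$X\circ R=\Rsf\circ X$ and $X\circ S=\Ssf\circ X$.
\end{lemma}

\begin{proof}
The functions $A,B$ are real on the real axis.
They are even in $w$, because $w\mapsto-w$ inverts $\what$.
Hence
\[
R^*\phi_j=\overline{\phi_j},\qquad
S^*(\overline{\phi_1}-\phi_2)=e^{i\pi\tau}(\overline{\phi_1}-\phi_2),\qquad
S^*\phi_3=-\phi_3 .
\]
As $R$ reverses $\gamma$, each $\int_\gamma\phi_j$ is purely imaginary.
Therefore $\Pcal$ is real, $\int_\gamma\Re\phi_3=0$, and
$\int_\gamma(\overline{\phi_1}-\phi_2)=-2\pi i\tau\Pcal$.
Exactness now follows from \ref{L:top}.ii.
The symmetries follow because $R$ and $S$ fix $o$.
In particular $h\circ S^2=h$.

For large $m$ the function $A$ has no zeros on $\Omega$, so $\phi_2$ has none on
$M\setminus\{o\}$.
At $o$ the function $1/w$ vanishes to order $m$ and $B\ne0$.
By \eqref{E:datazeta} the three forms are then holomorphic at $o$, and
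$\phi_1\neq0$ there.
Finally the data extend holomorphically across $\partial M$.
\end{proof}

\subsection*{The data near the boundary}
On $V_1$ we define $\xi$, $s$, $\alpha_1$, $\beta_1$ by
\begin{gather*}
\what=\varepsilon/\xi,\qquad \zeta=e^{-\sigma}s^{-1}(1-\what^2)^{-\tau},\\
\alpha_1:=e^{\sigma/2}w^{1/2}(1-\what^2)^{\tau/2}B,\qquad
\beta_1:=e^{-\sigma/2}w^{-1/2}(1-\what^2)^{-\tau/2}A .
\end{gather*}
On $V_0$ we define $\xi$, $s$, $\alpha_0$, $\beta_0$ by
\begin{gather*}
w=\delta/\xi,\qquad \zeta=e^{\ell}s\,(1-w^2)^{\tau},\\
\alpha_0:=\sqrt2\,e^{\ell/2}(1-w^2)^{(\tau-1)/2}A,\qquad
\beta_0:=-\sqrt2\,e^{-\ell/2}w\,(1-w^2)^{-(\tau+1)/2}B .
\end{gather*}
In both cases $s^m=\xi$ by \eqref{E:zeta}, so $s$ is a coordinate on the wing.
We have $|s|\le1$, with equality exactly on $\Gamma_e$.
The formulas remain meaningful beyond $\Gamma_e$, as long as $|\xi|<2$.

\begin{lemma}
\label{L:collar}
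(i). On $V_1$ equation \eqref{E:collar} holds with $(\alpha_1,\beta_1)$.
On $V_0$ it holds with $(\alpha_0,\beta_0)$ for the forms
$(-\phi_2,-\phi_1,\phi_3)$, which are the data of $\Rsf\circ X$.\\
(ii). As functions of $\xi$, $\alpha_0$ is even and $\beta_0$ is odd.\\
(iii). Both in $\Wcal$ and uniformly on the annulus $\frac12\le|s|\le(\frac32)^\tau$,
\begin{align*}
\alpha_1&=be^{\sigma/2}(1+\tau v_1)+O(\tau^\infty),&
\beta_1&=ae^{-\sigma/2}(1+\tau u_1)+O(\tau^\infty),\\
\alpha_0&=\sqrt2\,ae^{\ell/2}(1+\tau u_0)+O(\tau^\infty),&
\delta^{-1}\xi\beta_0&=-\sqrt2\,be^{-\ell/2}(1+v_0)+O(\tau^\infty).
\end{align*}
(iv). $A=a+O(\tau^\infty)$ and $B=b+O(\tau^\infty)$ uniformly on each compact
subset of $\Chat\setminus\{0,\pm1\}$.
\end{lemma}

\begin{proof}
For (i), substitute $\tau\omega=ds/s$ on $V_1$ and
$\tau\omega=-2w(1-w^2)^{-1}ds/s$ on $V_0$ in \ref{D:data}.
Part (ii) holds because $A$ and $B$ are even in $w$.

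In either of the two norms in (iii) we have $\|\xi^{-1}\|\le2^m$.
For $e=1$ this gives $\what=O(\tau^\infty)$.
So the powers of $w$ and $1-\what^2$ which occur are $1+O(\tau^\infty)$, while
$\varepsilon\what$ and $\delta/w$ are $O(\tau^\infty)$.
For $e=0$ it gives $w=O(\tau^\infty)$.
So the powers of $1-w^2$ are $1+O(\tau^\infty)$, while
$\varepsilon\what^{\pm1}=O(\tau^\infty)$.
In both cases (iii) follows from \ref{L:comp}.
The same lemma gives (iv).
\end{proof}

\section{Solving the boundary and period equations}
\label{S:solve}

\subsection*{The equations and their limit}

\begin{definition}
\label{D:E}
Let $\Ccal$ be the mean of
$h-2\Re(\alpha_1\beta_1)/(|\alpha_1|^2+|\beta_1|^2)$ over the circle
$|\what|=\varepsilon$, with respect to $\arg\what$, and let
\[
Q_1:=Q(\alpha_1,\beta_1),\quad G_1:=G(\alpha_1,\beta_1),\quad
Q_0:=\tau\delta^{-1}Q(\alpha_0,\beta_0),\quad G_0:=G(\alpha_0,\beta_0).
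\]
Recalling \ref{L:collar}.ii we define
\[
\Ecal_m:=(\Pcal,\Ccal,Q_1,G_1,Q_0,G_0):\
\Ucal\to\R^2\times\Sin\times\Cos\times\Sin_{odd}\times\Cos_{even}.
\]
\end{definition}

\begin{lemma}
\label{L:limit}
Let $\lambda_1:=b^2e^\sigma+a^2e^{-\sigma}$ and $\lambda_0:=2a^2e^\ell$.
Then $\Ecal_m=\Ecal_\infty+O(\tau)$, where the components of $\Ecal_\infty$ are
the leading terms in
\begin{align*}
\Pcal&=a^2-b^2+O(\tau),\\
\Ccal&=2ab\,(\sigma-1/\lambda_1)+O(\tau),\\
Q_1&=ab\,\Im D(v_1-u_1)+O(\tau),\\
G_1&=b^2e^\sigma-a^2e^{-\sigma}-\lambda_1^2
+2\Re D(b^2e^\sigma v_1+a^2e^{-\sigma}u_1)+O(\tau),\\
Q_0&=2ab\,\Im D\big(\xi^{-1}(v_0+\xi^2)\big)+O(\tau),\\
G_0&=\lambda_0-\lambda_0^2+2\lambda_0\Re Du_0+O(\tau).
\end{align*}
\end{lemma}

\begin{proof}
The formulas for $Q_1,G_1,G_0$ result from inserting \ref{L:collar}.iii in
\ref{D:QG}.
In the same way
\[
Q_0=-\Im\big(\alpha_0D(\delta^{-1}\beta_0)\big)+O(\tau)
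=2ab\,\Im D\big(\xi^{-1}(1+v_0)\big)+O(\tau),
\]
and $\Im D\xi^{-1}=\Im D\xi$ on the unit circle.

On $\gamma$ we have $\zeta=1+O(\tau)$, and the projection of $\gamma$ encloses
$0$ and $-1$ but not $1$.
The residues of $\omega/w$ at $0$ and $-1$ are $2$ and $-1$, and those of
$w\omega$ are $0$ and $-1$.
With \ref{L:collar}.iv this gives the formula for $\Pcal$.

Let $\mu(\varrho)$ be the mean of $h$ over $|\what|=\varrho$.
Integrating $dh$ from $o$ gives $\mu(1/3)=O(\tau)$.
For $\varepsilon\le\varrho\le1/3$ the quantity $\varrho\mu'(\varrho)$ is $-2\tau$
times the mean of $\Re(AB)$ over $|\what|=\varrho$.
By Cauchy's theorem this mean is independent of $\varrho$, and at $\varrho=1/3$
it is $ab+O(\tau^\infty)$.
Hence
\[
\mu(\varepsilon)=2ab\,\tau\log\frac1{3\varepsilon}+O(\tau)=2ab\,\sigma+O(\tau).
\]
The term subtracted from $h$ in \ref{D:E} is $2ab/\lambda_1+O(\tau)$ by
\ref{L:collar}.iii.
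\end{proof}

\begin{lemma}
\label{L:nondeg}
$\Ecal_\infty(\pp_*)=0$, and the derivative $L$ of $\Ecal_\infty$ at $\pp_*$ is
an isomorphism.
\end{lemma}

\begin{proof}
Separating the constant terms of the two cosine series splits $\Ecal_\infty$
into two parts.

The first part is
\[
\big(a^2-b^2,\ \ 2ab(\sigma-1/\lambda_1),\ \
b^2e^\sigma-a^2e^{-\sigma}-\lambda_1^2,\ \ \lambda_0-\lambda_0^2\big),
\]
and depends only on $(a,b,\sigma,\ell)$.
Its first entry has $\{a=b\}$ as a regular zero set.
On this set $\lambda_1=2a^2\cosh\sigma$, the functions
$\sigma,\lambda_1,\lambda_0$ are coordinates, and the other entries are positive
multiples of
\[
\sigma-1/\lambda_1,\qquad \tanh\sigma-\lambda_1,\qquad 1-\lambda_0 .
\]
By \ref{N:crit} these vanish at $\pp_*$.
Their Jacobian determinant is $1+(\lambda_1\cosh\sigma)^{-2}\ne0$.

The second part is, for fixed $(a,b,\sigma,\ell)$, linear in
$(u_1,v_1,u_0,v_0+\xi^2)$, and this vector vanishes at $\pp_*$.
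So $\Ecal_\infty(\pp_*)=0$ and $L$ is block diagonal.
It remains to see that this linear map is invertible.
The change from $(u_1,v_1)$ to $(v_1-u_1,\ b^2e^\sigma v_1+a^2e^{-\sigma}u_1)$ is
invertible since $\lambda_1>0$.
Moreover for $k\ge1$
\[
\Im D\xi^k=k\sin kt,\qquad \Re D\xi^k=k\cos kt,\qquad
\Im D(\xi^{-1}\xi^{2k})=(2k-1)\sin(2k-1)t .
\]
Hence $\Im D:\Hcal\to\Sin$ and $\Im D(\xi^{-1}\,\cdot\,):\Hcal_{even}\to\Sin_{odd}$
are isomorphisms, and $\Re D$ maps $\Hcal$ and $\Hcal_{even}$ isomorphically onto
the series without constant term in $\Cos$ and $\Cos_{even}$.
\end{proof}

\subsection*{The fixed point argument}

\begin{prop}
\label{P:solve}
For all large $m$ there is $\pp_m\in\Ucal$ with $\Ecal_m(\pp_m)=0$ and
$\|\pp_m-\pp_*\|\le C\tau$.
Its components $\uu:=(u_1,v_1,u_0)$ satisfy $\|\uu\|\le C_k\tau^k$ for every $k$.
\end{prop}

\begin{proof}
By \ref{L:limit} and \ref{L:nondeg} (recall \ref{Con:O}), for large $m$ the map
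$\pp\mapsto\pp-L^{-1}\Ecal_m(\pp)$ has derivative of norm at most $1/2$ on a
fixed closed ball about $\pp_*$.
It moves $\pp_*$ by at most $C\tau$.
So it is a contraction of this ball, and its fixed point $\pp_m$ lies within
$2C\tau$ of $\pp_*$.

Let $\Ecal'_m$ consist of $Q_1$ and the nonconstant parts of $G_1$ and $G_0$, and
let $\Ecal'_\infty$ be the corresponding part of $\Ecal_\infty$.
Let $\pp'\in\Ucal$ be obtained from $\pp_m$ by replacing $\uu$ with $0$.
Then $\Ecal'_\infty(\pp')=0$.
By \ref{L:collar}.iii, at $\pp'$ the functions $\alpha_1,\beta_1,\alpha_0,\beta_0$
are real constants up to $O(\tau^\infty)$, so $\|\Ecal'_m(\pp')\|\le C_k\tau^k$.
The proof of \ref{L:nondeg} gives $\|\Ecal'_\infty(\pp_m)\|\ge c\|\uu\|$.
Since $\Ecal'_m-\Ecal'_\infty$ has Lipschitz constant at most $C\tau$,
\[
c\|\uu\|\le\|(\Ecal'_m-\Ecal'_\infty)(\pp_m)\|\le C_k\tau^k+C\tau\|\uu\| ,
\]
and the last term can be absorbed on the left.
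\end{proof}

\begin{corollary}
\label{C:free}
For $\pp=\pp_m$ the minimal immersion $X$ of \ref{L:period}.ii equals its
outward unit conormal along $\partial M$, and $|X|<1$ on $M\setminus\partial M$.
In particular it maps $\partial M$ to $\Sph^2$ and is orthogonal to $\Sph^2$
there.
\end{corollary}

\begin{proof}
By \ref{L:collar}.i and \ref{L:criterion}.ii, $X-\eta$ is constant on $\Gamma_0$
and on $\Gamma_1$.
Since $S$ preserves $\Gamma_0$, the first constant is fixed by $\Ssf$ and so
vanishes.
Since $S^2$ preserves $\Gamma_1$, the second is vertical, and by
\ref{L:criterion}.i its vertical component is $\Ccal=0$.
By symmetry $X=\eta$ also on $\Gamma_{-1}=S\Gamma_1$.
Finally $\Delta|X|^2=4$ in the induced metric, so $|X|<1$ in the interior by the
maximum principle.
\end{proof}

\section{Embeddedness and the main theorem}
\label{S:main}

From now on $\pp=\pp_m$, $X=(F,h)$ is as in \ref{C:free}, and $O(\cdot)$ denotes
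an ordinary bound which is uniform in $m$.
By \ref{P:solve} we have $A=a_*+O(\tau)$ and $B=O(1)$ on $M$, and $B=a_*+O(\tau)$
outside $V_0$.

\subsection*{The wings}
Setting $w=e$ and $A=B=a_*$ in \eqref{E:datazeta} leads to the model maps
$X_e=(F_e,h_e)$ given by
\[
X_0:=(r_*\zeta,\,0),\qquad X_\infty:=(r_*/\overline\zeta,\,0),\qquad
X_{\pm1}:=\Big(\frac{r_*}2\big(\zeta+1/\overline\zeta\big),\ \mp r_*\log|\zeta|\Big).
\]
They are harmonic and conformal, with $|dX_e|=|F_e|\,|d\zeta/\zeta|$.
On the regions
\[
N_0:=\{1\le|\zeta|\le e^{\ell_*}\},\qquad N_\infty:=\{1\le|\zeta|\le\infty\},\qquad
N_{\pm1}:=\{e^{-\sigma_*}\le|\zeta|\le1\}
\]
they parametrize the four pieces into which $\D\cap\K$ divides $\D\cup\K$.
By \eqref{E:zeta} we have on $V_e$
\begin{equation}
\label{E:dzeta}
\frac{d\zeta}{\zeta}=\mp\tau\,\frac{1+w_e^2}{1-w_e^2}\,\frac{dw_e}{w_e},
\qquad |\zeta|=|w_e|^{\mp\tau}\,(1+O(\tau)),
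\end{equation}
with the upper sign for $e=0,\infty$ and the lower sign for $e=1,-1$.

\begin{lemma}
\label{L:model}
(i). On $V_e$ we have $|dX-dX_e|\le C(\tau+|w_e|^{1/2})\,|dX_e|$.\\
(ii). On $V_e$ we have $|X-X_e|\le C\tau|F_e|$.\\
(iii). Over each compact subset of $\C\setminus\{0,\pm1\}$ we have
$|\zeta|=1+O(\tau)$ and $X=(r_*\zeta,0)+O(\tau)$.\\
In particular $F$ vanishes only at $o$.
\end{lemma}

\begin{proof}
For $e\ne\infty$ both $|\zeta|$ and $|F_e|$ lie between $c$ and $C$ on $V_e$, and
(i) is immediate from \eqref{E:datazeta}.
On $V_\infty$ the same formulas give
$\phi_1=\big(r_*+O(\tau+|w_\infty|^2)\big)d(1/\zeta)$ and
\[
|\phi_2|\le C|\zeta/w|^2|dX_\infty|,\qquad |\phi_3|\le C|\zeta/w|\,|dX_\infty| .
\]
Since $|\zeta/w|\le C|w_\infty|^{1-\tau}$, this proves (i).

We integrate (i) along lifts of the rays on which $\arg w_e$ is constant,
writing $\varrho=|w_e|$.
On $V_\infty$ we start at $o$, where $X=X_\infty=0$, and obtain from
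\eqref{E:dzeta}
\[
|X-X_\infty|\le C\int_0^\varrho(\tau+x^{1/2})\,\tau x^{\tau-1}dx
\le C\tau\varrho^\tau\le C\tau|F_\infty| .
\]
This is (ii) for $e=\infty$, and it gives (iii) at all points over $w=3$.
Over any compact subset of $\C\setminus\{0,\pm1\}$ we have $|\zeta|=1+O(\tau)$ and
$|dX|+|d\zeta|\le C\tau|dw|$.
So (iii) follows by lifting paths of bounded length which end at $w=3$.
For $e\ne\infty$, (iii) gives (ii) where $\varrho=1/3$.
As $\varrho\ge\exp(-C/\tau)$ on $V_e$, the further error along a ray is at most
\[
C\int_{\exp(-C/\tau)}^{1/3}(\tau+x^{1/2})\,\tau\,\frac{dx}x\le C\tau .
\]
The last assertion follows because (iii) applies to the complement of the wings.
\end{proof}

\begin{lemma}
\label{L:wing}
There is $\rho\in(0,1/3)$ such that for large $m$ the map $X$ is injective on
each $V_e':=\{|w_e|\le\rho\}\subset M$.
Moreover the functions $|F|$, $-|F|$, $h$, $-h$ increase on
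$V'_0$, $V'_\infty$, $V'_1$, $V'_{-1}$ respectively as $|w_e|$ decreases along a
ray.
\end{lemma}

\begin{proof}
The coordinate $z:=-\tau\log w_e$ identifies $V'_e\setminus\{o\}$ with a vertical
strip or half-plane modulo $2\pi i$.
On this strip or half-plane choose a branch of
\[
\Psi:=\log F\quad(e=0),\qquad
\Psi:=-\log\overline F\quad(e=\infty),\qquad
\Psi:=\pm h/r_*-i\arg F\quad(e=\pm1).
\]
By \eqref{E:dzeta} the same expression formed with $X_e$ in place of $X$ has
differential $(1+w_e^2)(1-w_e^2)^{-1}dz$.
Hence by \ref{L:model}.i and ii,
\[
|d\Psi-dz|\le C(\tau+\rho^{1/2})|dz|\le\tfrac12|dz|
\]
for small $\rho$ and large $m$.
So $\Re\Psi$ increases with $\Re z$, which is the second assertion.
Since its domain is convex, $\Psi$ is injective.
The difference $\Psi(z+2\pi i)-\Psi(z)$ lies in $2\pi i\Z$ and within $\pi$ of
$2\pi i$, so it equals $2\pi i$.
Thus $\Psi$ modulo $2\pi i$, which is determined by $X$, determines $z$ modulo
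$2\pi i$.
As $F$ vanishes only at $o$, the map $X$ is injective on $V'_e$.
\end{proof}

\subsection*{The Scherk limit}
We now magnify cylindrical coordinates by the factor $m$.
Since $\Ssf^2$ is the rotation by $2\pi/m$, the map
\[
Y_m=(Y_m^1,Y_m^2,Y_m^3):=\big(m\log|F|-c_m,\ \ m\arg F,\ \ mh/r_*\big)
\]
is well defined from $\Omega\setminus\{\infty\}$ to $\R\times(\R/2\pi\Z)\times\R$.
We choose the constant $c_m$ so that $Y_m^1(1/2)=\log2$.
We compare $Y_m$ with
\[
Y=(Y^1,Y^2,Y^3):=\big(-\log|w|,\ \ \arg(w^{-1}-w),\ \ -\log|\what|\big),
\]
which parametrizes one period of the singly periodic Scherk surface.

\begin{lemma}
\label{L:scherk}
(i). $Y$ is an injective immersion of $\C\setminus\{0,\pm1\}$, and $Y_m\to Y$ in
$C^1$ on compact subsets.\\
(ii). Suppose that points $q_m\in\Omega\setminus\{\infty\}$ converge to
$q\in\Chat$ along a sequence $m\to\infty$.
Then $Y^3_m(q_m)\to Y^3(q)$ in $[-\infty,\infty]$.
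If $q\ne\pm1$, then also $Y^1_m(q_m)\to Y^1(q)$ in $[-\infty,\infty]$.
\end{lemma}

\begin{proof}
We have
\[
dY=\Re\Big[\big(\tfrac12(w-w^{-1}),\ \tfrac i2(w+w^{-1}),\ 1\big)\,\omega\Big].
\]
The squares of the three entries add up to zero, so $Y$ is a conformal immersion.
The numbers $|w|$ and $|\what|$ determine $w$ up to conjugation, and $\Im w$ has
the sign of $-\sin Y^2$.
So $Y$ is injective.
By \ref{D:data} and \ref{L:model}.iii,
\[
m\,\frac{dF}F\to\tfrac12\big(\overline{w\omega}-w^{-1}\omega\big)=dY^1+i\,dY^2
\]
uniformly on compact subsets.
The point $(\frac12,(\frac32)^\tau)$ of $M$ is fixed by $R$, so $F$ is real there,
and it is positive by \ref{L:model}.iii.
Hence the first two components of $Y_m$ and $Y$ agree at $w=1/2$.
Also $dY_m^3=(2/r_*)\Re(AB\omega)$ and $h(o)=0$, so $Y^3_m\to Y^3$ in $C^1$ on
compact subsets of $\Chat\setminus\{0,\pm1\}$.
This proves (i).

It also proves (ii) in the cases where the limit is finite, except for $Y^3$ at
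$q=0$.
That case follows from the bound $|dY^3_m|\le C|dw|$ on $V_0$.
The infinite limits follow from the monotonicity in \ref{L:wing}.
For example, if $q=0$ then for every $\rho'\in(0,\rho)$
\[
\liminf Y^1_m(q_m)\ge\lim\,\min_{|w|=\rho'}Y^1_m=-\log\rho' .
\]
The cases $q=\infty,1,-1$ are treated in the same way, with $-Y^1_m$, $Y^3_m$,
$-Y^3_m$ in place of $Y^1_m$.
\end{proof}

\begin{prop}
\label{P:embed}
For large $m$ the map $X$ is an embedding.
\end{prop}

\begin{proof}
As $X$ is an immersion and $M$ is compact, it suffices to prove injectivity.
Suppose that for infinitely many $m$ two distinct points of $M$ have the same
image.
Neither is $o$, since $F$ vanishes only there.
Their projections $q_m,q_m'\in\Omega$ satisfy $Y_m(q_m)=Y_m(q_m')$, and along a
subsequence they converge to points $q,q'\in\Chat$.

The function $Y^3$ takes the values $+\infty$ and $-\infty$ only at $1$ and $-1$
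respectively, and $Y^1$ takes them only at $0$ and $\infty$.
So if one of $q,q'$ is a point $e\in\{0,\infty,\pm1\}$, then \ref{L:scherk}.ii
gives $q=q'=e$.
This contradicts \ref{L:wing}.

Otherwise $Y(q)=Y(q')$, so $q=q'$ by \ref{L:scherk}.i.
Since $Y_m$ converges in $C^1$ to an immersion, it is injective on a fixed
neighborhood of $q$ for large $m$.
Hence $q_m=q_m'$, and the two points differ by $S^{2j}$ for some $0<j<m$.
Their common value of $F$ is then fixed by multiplication by $e^{2\pi ij/m}$,
which is impossible since it is nonzero.
\end{proof}

\subsection*{The main theorem}

\begin{theorem}
\label{T:final}
For large $m$ let $X:M\to\R^3$ be defined by the data \ref{D:data} with the
parameter $\pp_m$ of \ref{P:solve}.
Then the surfaces $\Sigma_{m-1}:=X(M)$ have all the properties stated in
\ref{T:main}, and the smooth convergence holds up to the boundary.
\end{theorem}

\begin{proof}
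By \ref{C:free} and \ref{P:embed}, $\Sigma_{m-1}$ is a smooth compact embedded
free boundary minimal surface which meets $\Sph^2$ exactly in its boundary.
It is orientable because $M$ is a Riemann surface.
Its topology is given by \ref{L:top}.i and its symmetries by \ref{L:period}.ii.
It remains to prove \ref{T:main}.iii.

By \eqref{E:zeta} the function $\zeta$ is injective on each wing.
By \eqref{E:dzeta} the boundary curves of $\zeta(V_e)$ wind once around the origin
and lie within $O(\tau)$ of those of $N_e$.
So by \ref{L:model}.ii the sets $X(V_e)$ converge in the Hausdorff sense to the
four pieces $X_e(N_e)$ of $\D\cup\K$.
By \ref{L:model}.iii the rest of the surface lies within $O(\tau)$ of $\D\cap\K$.
This proves Hausdorff convergence.

The maps $X-X_e$ are harmonic in $\zeta$ and tend to zero uniformly.
Hence they tend to zero smoothly on compact subsets of the interior of
$N_e\subset\Chat$.
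Near $\Gamma_1$ and $\Gamma_0$ we use the coordinate $s$.
By \ref{L:collar}.iii and the bound on $\uu$ in \ref{P:solve}, the functions
\[
\alpha_1-be^{\sigma/2},\qquad \beta_1-ae^{-\sigma/2},\qquad
\alpha_0-\sqrt2\,ae^{\ell/2},\qquad \beta_0
\]
are $O(\tau^k)$ for every $k$ on $\frac12\le|s|\le(\frac32)^\tau$.
Cauchy's estimates on disks of radius $\tau/3$ show that all their derivatives in
$s$ tend to zero uniformly on $\frac23\le|s|\le1$.
By \ref{L:collar}.i and \ref{L:model}.ii, $X$ therefore converges smoothly on
these closed annuli, to $X_1(e^{-\sigma_*}/s)$ and $X_0(e^{\ell_*}s)$
respectively.
The same holds near $\Gamma_{-1}$ by symmetry.
Thus the convergence is smooth, with multiplicity one and up to the boundary,
away from $\D\cap\K$.

Finally, integrating $\Delta|X|^2=4$ shows that the area of any free boundary
minimal surface in $\B^3$ is half the length of its boundary.
The boundary of $\Sigma_{m-1}$ converges smoothly to $\partial\K\cup\partial\D$,
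so
\[
\area(\Sigma_{m-1})\to\area(\K)+\area(\D)=\frac{2\pi}{\sigma_*}+\pi\approx8.37898 .
\qedhere
\]
\end{proof}

\end{document}
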